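\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{corollary}{\bf Corollary}
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{proposition}{\bf Proposition}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\dW}{{\mathbf d}}
\newcommand{\Om}{\overline{\Omega}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1}}
\newcommand{\pf}[1]{\medskip\noindent{\it Proof of #1:}}
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\title[Coron's problem for GJMS-type operators]{Coron's problem for GJMS-type operators: small holes without topology, and holes of any size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the critical Dirichlet problem for a coercive GJMS-type operator of order $2k$ on a domain of a closed $n$-manifold. Mazumdar solved it outside a small ball, under a topological hypothesis on the manifold. We first remove this hypothesis: every small hole produces a solution, except possibly on a homotopy sphere, for an operator whose minimizers concentrate at every point. When $k=1$, and for the GJMS operator when $n\geq 2k+4$, the only exception is the round sphere. We then remove the smallness of the hole when $n\geq 2k+3$. On every domain with nontrivial homology mod $2$ where an explicit function of the coefficients is positive, there are infinitely many positive solutions if the Green's function is positive. With no assumption on the Green's function, there are infinitely many solutions for almost every value of a linear parameter.
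\end{abstract}
\maketitle

\section{Introduction}
Throughout, $(M,g)$ is a smooth closed connected Riemannian manifold of dimension $n$, and $k\geq1$ is an integer with $2k<n$. Graham-Jenne-Mason-Sparling \cite{gjms} attached to $g$ a conformally covariant operator $P_g$ with leading part $\Delta_g^k$, where $\Delta_g=-\mathrm{div}_g\nabla$. It is the conformal Laplacian for $k=1$ and the Paneitz operator for $k=2$. Following Mazumdar \cite{maz}, we consider all the self-adjoint operators $P$ given by
\begin{equation*}
\langle Pu,u\rangle=\int_M(\Delta_g^{k/2}u)^2\,dv_g+\sum_{l=0}^{k-1}\int_MA_l(\nabla^lu,\nabla^lu)\,dv_g,
\end{equation*}
where the $A_l$ are smooth symmetric tensor fields, and $\Delta_g^{k/2}=\nabla\Delta_g^{(k-1)/2}$ for odd $k$. Set $q:=2_k^\sharp=\frac{2n}{n-2k}$. On a smooth domain $\Omega\subset M$, possibly equal to $M$, we look for solutions of
\begin{equation}\label{eq}
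\left\{\begin{array}{ll}Pu=|u|^{q-2}u&\hbox{in }\Omega,\\ D^\alpha u=0&\hbox{on }\partial\Omega\hbox{ for }|\alpha|\leq k-1.\end{array}\right.
\end{equation}
Let $H(\Omega)=H^2_{k,0}(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^2_k(M)$. We say that $P$ is coercive on $\Omega$ if $\|u\|_P:=\langle Pu,u\rangle^{1/2}$ is an equivalent norm on $H(\Omega)$. We put
$$J(u):=\frac{\langle Pu,u\rangle}{\|u\|_q^2},\qquad m(\Omega):=\inf_{H(\Omega)\setminus\{0\}}J,$$
and we let $S=K_0(n,k)^{-1}$ be the corresponding infimum for $\Delta^k$ on $\R^n$.

\medskip\noindent For the Euclidean Laplacian, Coron \cite{coron} solved \eqref{eq} on domains with a small hole, and Bahri-Coron \cite{bc} on all domains with nontrivial homology mod $2$. A polyharmonic version of Coron's result is in Bartsch-Weth-Willem \cite{bww}. For a general coercive $P$, Mazumdar \cite[Theorem 1]{maz} found a solution on the complement of a small ball $\overline B(x_0,\epsilon_0)$, provided a geodesic sphere about $x_0$ is not contractible in $M\setminus\{x_0\}$. This hypothesis fails on every homotopy sphere, and the round sphere shows that it cannot simply be dropped. Our first theorem contains that result, and shows how little of the hypothesis is needed.

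\begin{theorem}\label{th:small}
Let $P$ be coercive on $M$. Then at least one of the following holds.
\begin{itemize}
\item[(i)] There is $\epsilon_0>0$ such that, on every smooth domain $\Omega\subsetneq M$ with $\mathrm{diam}(M\setminus\Omega)<\epsilon_0$, problem \eqref{eq} has a nontrivial solution $u$ with $J(u)<2^{2k/n}m(\Omega)$. If the Green's function of $P$ on $\Omega$ is positive, one can take $u>0$.
\item[(ii)] $M$ is a homotopy sphere, $m(M)=S$, and for every $x\in M$ there are minimizers $u_j$ of $J$ on $H(M)$ with $|u_j|^q\,dv_g\rightharpoonup\delta_x$.
\end{itemize}
\end{theorem}

Alternative (ii) occurs for at most one member of each family $P+\lambda$, $\lambda\in\R$, since lowering $\lambda$ makes $m(M)<S$. To describe it further, let $R_g$ be the scalar curvature, let $\overline A(x)$ be the mean value of $A_{k-1}(\xi^{\otimes(k-1)},\xi^{\otimes(k-1)})$ over the unit sphere of $T_xM$, and set
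$$\fa:=\overline A-\frac{k\left(3n(n-2)-4(k^2-1)\right)}{12n(n-1)}R_g.$$
For $P=\Delta_g+h$ this is $h-\frac{n-2}{4(n-1)}R_g$.

\begin{theorem}\label{th:rigid}
Let $P$ be coercive on $M$.
\begin{itemize}
\item[(a)] Suppose that $k=1$, or that $P=P_g$ and $n\geq2k+4$. Then {\rm(i)} fails if and only if $(M,g)$ is conformally diffeomorphic to the round sphere and $P=P_g$.
\item[(b)] If $n\geq2k+3$ and $\fa\not\equiv0$, then {\rm(i)} holds.
\end{itemize}
\end{theorem}

We now turn to holes of any size, and more generally to arbitrary domains. Here the lower order terms of $P$ are a serious obstacle in high dimensions, even for $k=1$. On closed manifolds, Bahri-Brezis \cite{bb} solved $\Delta_gu+hu=u^{q-1}$ for $n\leq5$, or under conditions on the homology in low degree, and Chen-Ma \cite{cm} recently obtained one positive solution in all dimensions. With a boundary, Rana-Ruzhansky-Yang \cite{rry} proved the Bahri-Coron theorem on hyperbolic domains for $3\leq n\leq5$, and explained why their estimates stop there. For higher orders, Mazumdar-V\'etois \cite{mv} and Mazumdar-Ndiaye \cite{mn} treated $P_g$ on closed manifolds with positive Green's function. Infinitely many positive solutions were found under symmetry assumptions by Chen-Wei-Yan \cite{cwy}.

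\begin{theorem}\label{th:large}
Let $n\geq2k+3$ and let $P$ be coercive on a smooth domain $\Omega\subset M$. Assume that
\begin{itemize}
\item[(H)] for some $d\geq1$ and some neighbourhood $N$ of $\{\fa\leq0\}\cap\Om$ in $\Om$, the map $H_d(N;\Z_2)\to H_d(\Om;\Z_2)$ is not onto.
\end{itemize}
Then the following hold.
\begin{itemize}
\item[(a)] If the Green's function of $P$ on $\Omega$ is positive, then \eqref{eq} has infinitely many positive solutions.
\item[(b)] Let $L=1$ or $L=(\Delta_g+1)^{k-1}$. With no assumption on the Green's function, for almost every $\lambda>0$, problem \eqref{eq} for $P+\lambda L$ has a sequence of nontrivial solutions tending to $0$ in $L^2$.
\end{itemize}
\end{theorem}

Hypothesis (H) holds if $\fa>0$ on $\Om$ and $H_d(\Omega;\Z_2)\neq0$ for some $d\geq1$. It also holds if $\Omega=M$ and $\fa>0$ at one point. For $k=1$ the Green's function is always positive. Hence, for $n\geq5$, Theorem \ref{th:large} gives infinitely many positive solutions on every smooth bounded hyperbolic domain with nontrivial homology mod $2$, and on every closed manifold where $\Delta_g+h$ is coercive and $h>\frac{n-2}{4(n-1)}R_g$ somewhere. The next statement makes no assumption on $\fa$.

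\begin{corollary}\label{cor}
Let $n\geq2k+3$ and $H_d(\Omega;\Z_2)\neq0$ for some $d\geq1$. Put $P_\lambda=P+\lambda(\Delta_g+1)^{k-1}$ and $\lambda_*=-\min_{\Om}\fa$, and consider the $\lambda$ for which $P_\lambda$ is coercive on $\Omega$. Problem \eqref{eq} for $P_\lambda$ has a nontrivial solution for every $\lambda<\lambda_*$. It has infinitely many for almost every $\lambda>\lambda_*$, and infinitely many positive ones for every $\lambda>\lambda_*$ at which the Green's function is positive.
\end{corollary}

This applies to $M\setminus\overline B(x_0,\epsilon)$ for \emph{every} $\epsilon$ below the injectivity radius, as soon as $M$ is not a homology sphere mod $2$.

\medskip\noindent One would like to solve \eqref{eq} for every coercive $P$ on every non-contractible domain, and to know that the round sphere is the only exception to (i). We do not prove this much. For $k\geq2$, alternative (ii) is classified only in the cases of Theorem \ref{th:rigid}. Corollary \ref{cor} leaves out the dimensions $n\leq2k+2$, the domains with trivial homology mod $2$, and a null set of parameters. This null set contains $\lambda_*$, so $\Delta^k$ on a Euclidean domain is not covered.

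\medskip\noindent The scheme behind Theorem \ref{th:large} is that of Chen-Ma \cite{cm}: atomic measures lying on the fibres of a piecewise linear map are intersected mod $2$ with a family of separated configurations, near which equal local masses force an energy barrier. We extend it to cycles of any dimension and to walls that reach the boundary, and we turn it into a min-max principle whose levels give multiplicity. To reach higher orders we use the dual functional, as Hang-Yang \cite{hy} did for $k=2$, together with a pointwise superadditivity inequality. A sign-changing Green's function is handled by an obstacle, which is shown to be inactive by Struwe's monotonicity trick \cite{struwe} and an estimate of Grunau-Robert type \cite{gr}.

\medskip\noindent Section \ref{sec:energy} computes the energy of concentrating functions. Theorems \ref{th:small} and \ref{th:rigid} are proved in Sections \ref{sec:coron} and \ref{sec:rigid}. Sections \ref{sec:dual} and \ref{sec:cycles} prepare the proof of Theorem \ref{th:large}, which occupies Section \ref{sec:large}. The appendix contains the lower bound on the Green's function.

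\section{Energy of concentrating functions}\label{sec:energy}
We write $s=\frac{n-2k}2$, $q'=\frac{q}{q-1}$, $b=\frac knS^{n/2k}$ and $I(u)=\frac12\langle Pu,u\rangle-\frac1q\|u\|_q^q$. Let $P$ be coercive on $\Omega$, and let $G:L^{q'}(\Omega)\to H(\Omega)$ be its inverse. Weak solutions of \eqref{eq} are of class $C^{2k}$ \cite[Proposition 8.3]{maz}. We shall use three further known facts.

\begin{itemize}
\item[(F1)] \cite[Theorem 2]{maz} If $u_j\rightharpoonup0$ in $H(M)$, then $S\|u_j\|_q^2\leq\langle Pu_j,u_j\rangle+o(1)$.
\item[(F2)] \cite[Lemma 3.1]{maz} One has $m(\Omega)\leq S$. Up to a subsequence, a minimizing sequence with $\|u_j\|_q=1$ either converges in $H(\Omega)$ or satisfies $|u_j|^q\,dv_g\rightharpoonup\delta_x$ for some $x\in\Om$. In the second case $m(\Omega)=S$.
\item[(F3)] \cite[Theorems 1.1 and 1.2]{maz2} Let $(u_j)$ be a Palais-Smale sequence for $I$ on $H(\Omega)$ at level $c$. Up to a subsequence, it converges weakly to a solution $u$ of \eqref{eq}, and $c-I(u)$ is a finite sum of energies of nontrivial solutions of $\Delta^kw=|w|^{q-2}w$ on $\R^n$, or on a half-space with Dirichlet conditions. Each such energy is equal to $b$ or is at least $2b$ \cite[Lemmas 3 and 5]{gwz}. If $u_j\geq0$, then $c-I(u)\in b\Z$.
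\end{itemize}

Fix a cut-off function $\chi$, equal to $1$ on $[0,R/2]$ and supported in $[0,R)$. The radius $R$ is taken as small as each argument requires. For $x\in M$ and $\mu>0$ we set
$$U_{x,\mu}:=c_{x,\mu}\,\chi(d_g(x,\cdot))\left(\frac{\mu}{\mu^2+d_g(x,\cdot)^2}\right)^s,$$
with $c_{x,\mu}>0$ chosen so that $\|U_{x,\mu}\|_q=1$. Then $J(U_{x,\mu})\to S$ as $\mu\to0$, uniformly in $x$ \cite[Proposition 5.1]{maz}.

\begin{proposition}\label{prop:exp}
Let $n\geq2k+3$. There is $c_0=c_0(n,k)>0$ such that, uniformly in $x$,
\begin{equation}\label{exp}
J(U_{x,\mu})=S+c_0\,\fa(x)\mu^2+o(\mu^2).
\end{equation}
Moreover, let $P$ be coercive on $\Omega$ and let $x_0\in\Om$ satisfy $\fa(x_0)>0$. Suppose that $u_j\in H(\Omega)$, $\|u_j\|_q=1$, $J(u_j)\to S$ and $|u_j|^q\,dv_g\rightharpoonup\delta_{x_0}$. Then, after changing signs, there are $x_j\to x_0$, $\mu_j\to0$ and $c>0$ such that, for large $j$,
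\begin{equation}\label{stab}
J(u_j)-S\geq c\left(\mu_j^2+\|u_j-U_{x_j,\mu_j}\|_q^2\right).
\end{equation}
\end{proposition}

\pf{Proposition \ref{prop:exp}} We first prove both assertions with $c_0\fa$ replaced by a function $e$, which is identified in Step 4.

\step{1: Expansion.} In normal coordinates $z$ at $x$, give $z^\alpha\partial^\gamma$ the weight $|\alpha|+2k-|\gamma|$. The Taylor expansion of $P-\Delta^k$ only has terms of weight at least $2$, and $dv_g=(1+O(|z|^2))\,dz$. Also $|\partial^\gamma U_{x,\mu}|\leq C\mu^s(\mu+|z|)^{-2s-|\gamma|}$. Since $2s\geq3$, the cut-off and the terms of weight at least $3$ contribute $O(\mu^3|\log\mu|)$ to $J(U_{x,\mu})$.

The terms of weight $2$ contribute $e(x)\mu^2$, where $e(x)$ is given by convergent integrals and is linear in $A_{k-1}(x)$ and in the curvature tensor at $x$. As the Euclidean bubble $\mathcal U$ is radial, $e$ is a combination of $\overline A$ and $R_g$. The coefficient of $\overline A$ is $c_0=\int_{\R^n}|\nabla^{k-1}\mathcal U|^2>0$. Thus $e=c_0\fa+c_1R_g$ with $c_1=c_1(n,k)$.

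The same bounds give $|(P-\Delta^k)U_{x,\mu}|\leq C\mu^s(\mu+|z|)^{2-n}$. Since $\Delta^k\mathcal U=S\mathcal U^{q-1}$, we get
\begin{equation}\label{res}
\|PU_{x,\mu}-SU_{x,\mu}^{q-1}\|_{q'}=O(\mu^{3/2}).
\end{equation}

\step{2: Decomposition.} The operator $P$ is still coercive on a slightly larger domain $\Omega'\supset\Om$. Otherwise, the first eigenfunctions of domains decreasing to $\Om$ would converge to a nonzero element of $H(\Omega)$ with nonpositive energy. We take $R$ so small that the bubbles centred near $x_0$ lie in $H(\Omega')$.

We have $u_j\rightharpoonup0$. Let $\chi_1^2+\chi_2^2=1$ be a smooth partition with $\chi_1\geq0$, $\chi_1=1$ near $x_0$, and $\chi_1$ supported in a small ball. Then $\|u_j\|_P^2=\|\chi_1u_j\|_P^2+\|\chi_2u_j\|_P^2+o(1)$, so $\chi_2u_j\to0$ by (F1). Let the ball shrink slowly with $j$. Read in a chart, $\chi_1u_j$ is then a minimizing sequence for the Euclidean Sobolev inequality. By the theorem of Lions \cite{lions} and the classification of the extremals, $\|u_j-U_{x_j,\mu_j}\|_P\to0$ up to sign, for some $x_j\to x_0$ and $\mu_j\to0$.

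We now minimize $\|u_j-\alpha U_{x,\mu}\|_P$ over $\frac12\leq\alpha\leq2$, $\frac12\leq\mu/\mu_j\leq2$ and $d_g(x,x_j)\leq\mu_j$. For large $j$ the minimum is interior. Renaming the parameters and dropping the index, we get $u=\alpha(U+w)$. Here $U=U_{x,\mu}$, $\alpha\to1$, $\|w\|_P\to0$, and $w$ is $P$-orthogonal to $U$, $\partial_\mu U$ and $\partial_xU$.

\step{3: Second variation.} We claim that
\begin{equation}\label{nondeg}
S(q-1)\int U^{q-2}w^2\leq\left(\frac{n+2-2k}{n+2+2k}+o(1)\right)\|w\|_P^2.
\end{equation}
To see this, normalize $\|w\|_P=1$. Along a subsequence, let $w_\infty$ be the weak limit of $w$ and $W$ that of $\mu^sw(\exp_x(\mu\,\cdot))$. We have
$$1=\|w_\infty\|_P^2+\int(\Delta_g^{k/2}(w-w_\infty))^2+o(1),$$
whence $\int(\Delta^{k/2}W)^2\leq1$. Also $\int U^{q-2}w^2\to\int\mathcal U^{q-2}W^2$, and $W$ is orthogonal to $\mathcal U$ and to its derivatives in the parameters. Under stereographic projection these span the spherical harmonics of degree at most $1$. The eigenvalues of the GJMS operator of the sphere are $\Gamma(l+\frac n2+k)/\Gamma(l+\frac n2-k)$, and the constant in \eqref{nondeg} is the ratio of those for $l=1$ and $l=2$. The claim follows.

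For every $\epsilon>0$, Taylor's formula and the concavity of $t^{2/q}$ give
$$\|U+w\|_q^2\leq1+2\int U^{q-1}w+(1+\epsilon)(q-1)\int U^{q-2}w^2+C_\epsilon\|w\|_P^q.$$
By orthogonality and \eqref{res}, $\int U^{q-1}w=O(\mu^{3/2}\|w\|_P)$. Therefore
$$\|U+w\|_P^2-S\|U+w\|_q^2\geq(e(x_0)+o(1))\mu^2+c\|w\|_P^2.$$
Since $\|u-U\|_q\leq C\|w\|_P$, this proves \eqref{stab} when $e(x_0)>0$.

\step{4: $c_1=0$.} On the round sphere, $P_g=\prod_{j=1}^k\big(\Delta_g+(\frac n2+j-1)(\frac n2-j)\big)$, so $\fa=0$. There $J\geq S$, which gives $e\geq0$. There are also minimizers concentrating at a point, so $e\leq0$ by Step 3. Hence $c_1=0$.\fin

\section{Coron's method without topology}\label{sec:coron}
\pf{Theorem \ref{th:small}}

\step{1: The sign of low energy solutions.} Suppose that $G$ has a positive kernel and let $u$ solve \eqref{eq}. Put $v_\pm=u_\pm^{q-1}$. Then
$$\int u_\pm^q=\pm\int v_\pm G(v_+-v_-)\leq\int v_\pm Gv_\pm\leq m(\Omega)^{-1}\Big(\int u_\pm^q\Big)^{1+2k/n}.$$
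If $u$ changes sign, it follows that $J(u)=(\int|u|^q)^{2k/n}\geq2^{2k/n}m(\Omega)$. So the last sentence of (i) follows from the first one and Green's formula.

\step{2: Setting.} Assume from now on that (i) fails. There are then $x_0\in M$, $r_j\to0$ and smooth domains $\Omega_j\subsetneq M$ with $M\setminus\Omega_j\subset B(x_0,r_j)$, on which no nontrivial solution satisfies $J<2^{2k/n}m(\Omega_j)$. Pick $x_j\notin\overline{\Omega_j}$. By (F2), $m(\Omega_j)=S$, and this infimum is not attained.

Let $\eta_j$ vanish near $\overline B(x_0,r_j)$, equal $1$ outside $B(x_0,2r_j)$, and satisfy $|\nabla^l\eta_j|\leq Cr_j^{-l}$. For smooth $u$,
\begin{equation}\label{cap}
\|(1-\eta_j)u\|_P\leq Cr_j^s\|u\|_{C^k}.
\end{equation}
Hence $m(M)=S$.

Put $\Sigma^\theta=\{u\in H(M):\|u\|_q=1,\ J(u)<S+\theta\}$ and $\Sigma_j^\theta=\Sigma^\theta\cap H(\Omega_j)$. Fix $\theta_0>0$ with $S+\theta_0<2^{2k/n}S$. By (F3), $J$ has no Palais-Smale sequence on $H(\Omega_j)$ at a level in $(S,S+\theta_0]$. So for any $\theta'\in(0,\theta_0)$, the gradient flow deforms $\Sigma_j^{\theta_0}$ into $\Sigma_j^{\theta'}$ without increasing $J$.

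Embed $M$ in a Euclidean space, and let $V(u)$ be the variance of the probability measure $|u|^q\,dv_g/\|u\|_q^q$. There is $t_0>0$ such that, when $V(u)<t_0$, the mean of this measure has a unique nearest point $\fb(u)\in M$. The map $(\fb,V)$ is $C^1$ on $\{V<t_0\}$. By (F2), given $j$ and $t\in(0,t_0)$, we have
\begin{equation}\label{low}
V<t\quad\hbox{and}\quad\fb\neq x_j\quad\hbox{on }\Sigma_j^{\theta'},\hbox{ for }\theta'\hbox{ small enough}.
\end{equation}
Finally we put $f_{j,\mu}(x)=\eta_jU_{x,\mu}/\|\eta_jU_{x,\mu}\|_q$. By \eqref{cap}, for fixed $\mu$, $f_{j,\mu}(x)\to U_{x,\mu}$ uniformly in $x$ as $j\to\infty$.

\step{3: $M$ is a homotopy sphere.} The first half of this step is the argument of \cite{coron,maz}. Let $B=B(x_0,2R)$. Take $\mu$ small, then $j$ large, then $\theta'$ as in \eqref{low}. Composing $f_{j,\mu}$ with the deformation and with $\fb$, we get a map $\overline B\to M\setminus\{x_j\}$. On $\partial B$ we have $f_{j,\mu}(x)=U_{x,\mu}\in H(\Omega_j)$. Decrease $\mu$ until these functions lie in $\Sigma_j^{\theta'}$, undo the deformation, and let $\mu\to0$. This is a homotopy in $M\setminus\{x_j\}$ from the restriction of our map to $\partial B$ to the inclusion of $\partial B$.

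Thus $\partial B$ is contractible in $M\setminus\{x_j\}$. Gluing the contraction to $\overline B$ gives a map $\mathbb S^n\to M$ which covers $x_j$ exactly once, as a local homeomorphism. Its lift to the universal cover has degree $\pm1$ at one point above $x_j$, and degree $0$ at any other. So $M$ is simply connected and the map has degree $\pm1$. Such a map is onto in homology, and therefore $M$ is a homotopy sphere.

\step{4: The minimizers fill a collar.} We claim that
\begin{equation}\label{fill}
\hbox{each }(x,t)\in M\times(0,t_0)\hbox{ is the image under }(\fb,V)\hbox{ of a minimizer on }M.
\end{equation}
Suppose that $(x,t)$ is not. A sequence with $V=t$ cannot concentrate at a point. So by (F2), $(\fb,V)$ omits $(x,t)$ on $\Sigma^\theta$ for some $\theta\in(0,\theta_0)$.

Choose $\mu$ so small that $h_0:y\mapsto U_{y,\mu}$ maps $M$ into $\Sigma^\theta\cap\{V<t\}$ and $\fb\circ h_0$ is homotopic to the identity. For large $j$, $h_0$ is homotopic in $\Sigma^\theta$ to $f_{j,\mu}$, and then to a map $h_1:M\to\Sigma_j^{\theta'}$, with $\theta'$ as in \eqref{low}. Along this homotopy, the set where $\fb=x$ and $V<t$ is compact, because $(x,t)$ is omitted. Hence $\fb\circ h_0$ and $\fb\circ h_1$ have the same degree mod $2$. But the first is homotopic to the identity, while the second omits $x_j$. This contradiction proves \eqref{fill}.

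Letting $t\to0$ in \eqref{fill} gives the last assertion of (ii).\fin

\section{The exceptional case}\label{sec:rigid}
\pf{Theorem \ref{th:rigid}} On the round sphere with $P=P_g$, the complement of a round ball has a positive Green's function and carries no positive solution \cite[Section 7]{maz}. So (i) fails there. Conversely, assume that (i) fails, so that (ii) and \eqref{fill} hold.

If $n\geq2k+3$, then $m(M)=S$ and \eqref{exp} give $\fa\geq0$. The concentrating minimizers and \eqref{stab} give $\fa\leq0$. This proves (b).

If $P=P_g$ and $n\geq2k+4$, then $m(M)<S$ as soon as the Weyl tensor is nonzero somewhere \cite[Proposition 2.1]{mv}. So $M$ is locally conformally flat. It is simply connected, hence conformally round by Kuiper's theorem \cite{kuiper}.

It remains to treat $k=1$. We use a fourth order expansion at a degenerate minimizer, of the kind appearing in Frank \cite{frank}. The positive mass theorem is not needed.

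\step{1: A minimizer with large nullity.} Scale the minimizers so that they are critical points of the $C^2$ functional $I$. By the implicit function theorem, near a minimizer $u$ they lie on a $C^1$ manifold of dimension $\dim\ker I''(u)$. Countably many such manifolds cover them. By \eqref{fill}, their image under the $C^1$ map $(\fb,V)$ has positive $(n+1)$-dimensional measure. Hence $\dim\ker I''(u)\geq n+1$ for some minimizer $u$.

This $u$ is smooth, and we may take it positive. After a conformal change of metric by a suitable multiple of $u^{4/(n-2)}$, we may assume that $P=\Delta_g+\frac n{q-2}$ and that the constants are minimizers. With integrals taken against the normalized volume,
\begin{equation}\label{sob}
Q(f):=\frac1n\int|\nabla f|^2+\frac1{q-2}\Big(\int f^2-\|f\|_q^2\Big)\geq0\quad\hbox{for all }f.
\end{equation}
Moreover there are orthonormal functions $\phi_0,\dots,\phi_n$ with $\Delta_g\phi_i=n\phi_i$. We write $\Phi=(\phi_0,\dots,\phi_n)$.

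\step{2: Fourth order expansion.} Let $\phi=\theta\cdot\Phi$ with $\theta\in\mathbb S^n$, let $\kappa=\int\phi^4$, and let $\psi$ be smooth with mean zero. Taylor's formula gives
$$Q(1+t\phi+t^2\psi)=-\frac{q-1}3t^3\int\phi^3+t^4\mathcal Q(\psi)+O(t^5),$$
where
$$\mathcal Q(\psi)=\frac1n\int|\nabla\psi|^2-\int\psi^2-(q-1)\int\phi^2\psi-\frac{(q-1)(q-3)}{12}\kappa+\frac{(q-1)^2}4.$$
By \eqref{sob}, $\int\phi^3=0$ and $\mathcal Q\geq0$. Multiplying $\Delta_g\phi=n\phi$ by $\phi^3$ gives $\int|\nabla\phi^2|^2=\frac{4n}3\kappa$. For $\psi_0=\frac q4(\phi^2-1)$ we therefore find
$$0\leq\mathcal Q(\psi_0)=\frac{3q-2}{48}\big(3(3q-2)-(5q-6)\kappa\big),\qquad\hbox{that is,}\quad\kappa\leq\frac{3(n+1)}{n+3}.$$

\step{3: Equality.} The mean of $\kappa$ over $\theta\in\mathbb S^n$ is $\frac3{(n+1)(n+3)}\int|\Phi|^4$. Since $\int|\Phi|^2=n+1$, it is at least $\frac{3(n+1)}{n+3}$. So equality holds throughout: $|\Phi|^2\equiv n+1$, and $\mathcal Q(\psi_0)=0$ for every $\theta$.

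Thus $\psi_0$ minimizes $\mathcal Q$. Its Euler-Lagrange equation reads $\Delta_g\phi^2=2(n+1)(\phi^2-1)$, that is, $|\nabla\phi|^2=n+1-\phi^2$. As this holds for all $\theta$, the map $\Phi/\sqrt{n+1}:M\to\mathbb S^n$ is a local isometry, and hence an isometry. Since $\frac n{q-2}=\frac{n(n-2)}4$, $P$ is the conformal Laplacian.\fin

\section{The dual functional}\label{sec:dual}
From now on $n\geq2k+3$ and $P$ is coercive on $\Omega$. We put $\beta=1/q'\in(\frac12,1)$ and, for $v\in L^{q'}(\Omega)\setminus\{0\}$,
$$D(v):=S\int_\Omega v\,Gv,\qquad\nu_v:=\frac{|v|^{q'}dv_g}{\|v\|_{q'}^{q'}}.$$
The probability measures on $M$ form a compact space for the Wasserstein distance $\dW$ of order one. We denote by $B_p$ the compact subset of measures with at most $p$ atoms and no other mass. For $x\in M$, $r>0$ and $\|v\|_{q'}=1$, we set
$$\mathcal R_{x,r}(v):=\|v\|_1^2+\|v\|^2_{L^{q'}(\Omega\setminus B(x,r))}+\dW(\nu_v,B_1)^3.$$
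The first two terms bound the interaction of $v$ with distant bubbles. The next lemma says that the deficit of $v$ is much larger.

\begin{lemma}\label{lem:dual}
Let $F\subset\{\fa>0\}$ be compact and let $r,A>0$. There is $\epsilon>0$ such that, if $x\in F$, $\|v\|_{q'}=1$ and $\dW(\nu_v,\delta_x)\leq\epsilon$, then $D(v)\leq1-A\,\mathcal R_{x,r}(v)$.
\end{lemma}

\pf{Lemma \ref{lem:dual}} If not, there is a sequence of normalized functions $v$ with $\nu_v\to\delta_{x_0}$, where $x_0\in F\cap\Om$, such that $\delta:=1-D(v)<A\,\mathcal R_{x_0,r/2}(v)\to0$. We omit the index.

\step{1: Stability.} Put $u=SGv$, $\hat u=u/\|u\|_q$ and $\int\hat uv=1-\gamma$, so that $0\leq\gamma<1$. A direct computation gives
$$D(v)=(1-\gamma)^2\,\frac S{J(u)}.$$
Since $v\rightharpoonup0$ and $\|u\|_q\geq D(v)$, we have $\hat u\rightharpoonup0$. So (F1) and $\liminf D(v)\geq1$ imply $\gamma\to0$ and $J(u)\to S$. The modulus of convexity of $L^{q'}$ is quadratic because $q'<2$, whence $\|v-|\hat u|^{q-2}\hat u\|_{q'}^2\leq C\gamma$. In particular \eqref{stab} applies to $\hat u$. Up to sign, we get a bubble $U=U_{x,\mu}$ with $x\to x_0$ and
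\begin{equation}\label{dualstab}
\mu^2+\|\hat u-U\|_q^2+\|v-U^{q-1}\|_{q'}^2\leq C\delta.
\end{equation}
This step only used $\liminf D(v)\geq1$. It therefore shows that $D\leq1$ eventually, along any normalized sequence concentrating at $x_0$.

\step{2: The tail.} Fix $\rho\in(0,r/2)$. Write $v=v'+v''$, where $v'$ is the restriction of $v$ to $B(x_0,\rho)$, and put $m=\int|v''|^{q'}\to0$. By Step 1, $D(v')\leq(1-m)^{2\beta}\leq1-m$. By \eqref{dualstab}, the $L^q$ norm of $u$ outside $B(x_0,\rho)$ is $O(\sqrt\delta)$. Hence
$$1-\delta=D(v')+2\int uv''-D(v'')\leq1-m+C_\rho\sqrt\delta\,m^\beta.$$
As $2\beta>1$, this gives $m=O(\delta)$, and so $\|v''\|_{q'}^2=o(\delta)$.

Next, by H\"older's inequality on $B(x_0,\rho)$,
$$\|v\|_1\leq C\mu^s+C\rho^s\|v-U^{q-1}\|_{q'}+C\|v''\|_{q'}\leq(C\rho^s+o(1))\sqrt\delta,$$
where we used $s>1$. The constant $C$ does not depend on $\rho$, so $\|v\|_1^2=o(\delta)$. Finally \eqref{dualstab} gives $\dW(\nu_v,\delta_x)\leq C\sqrt\delta$. Altogether $\mathcal R_{x_0,r/2}(v)=o(\delta)$, a contradiction.\fin

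To build test functions we add the densities $U^q$, rather than the bubbles themselves.

\begin{lemma}\label{lem:test}
Let $F\subset\Omega$ be compact, with $R<d_g(F,\partial\Omega)$, and let $C_1>0$. There are $c_2,C_2>0$ such that the following holds for all large $p$. Let $x_1,\dots,x_p\in F$, let $m_i>0$ with $\sum m_i=p$, let $\mu\leq C_1/p$, and put
$$v=\Big(\sum_{i=1}^pm_iU_{x_i,\mu}^q\Big)^\beta.$$
Then $\int v^{q'}=p$ and $D(v)\geq p-C_2\mu$. If moreover some $m_i\leq\frac12$, or $d_g(x_i,x_l)\leq\mu$ for some $i\neq l$, then $D(v)\geq p+c_2-C_2\mu$.
\end{lemma}

\pf{Lemma \ref{lem:test}} For $a_i,b_i\geq0$, we have, since $2\beta>1$,
\begin{equation}\label{super}
\sum(a_ib_i)^\beta\leq\Big(\sum\sqrt{a_ib_i}\Big)^{2\beta}\leq\Big(\sum a_i\Big)^\beta\Big(\sum b_i\Big)^\beta.
\end{equation}
The inequality is strict if two of the products $a_ib_i$ are positive.

By Lemma \ref{lem:green}, the kernel $\tilde G=G+C_0$ is nonnegative for some constant $C_0\geq0$. Let $\rho_i=m_iU_{x_i,\mu}^q$ and $v_i=\rho_i^\beta$. By \eqref{super}, the function $\Pi(x,y)=v(x)v(y)-\sum v_i(x)v_i(y)$ is nonnegative, and
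$$D(v)\geq\sum D(v_i)+S\iint\tilde G\,\Pi-SC_0\|v\|_1^2.$$
The Cauchy-Schwarz inequality for $\langle P\cdot,\cdot\rangle$ and \eqref{exp} give $D(U^{q-1})\geq S/J(U)\geq1-C\mu^2$ for each bubble $U$. Also $\|v\|_1\leq\sum\|v_i\|_1\leq Cp\mu^s$. Thus
$$D(v)\geq(1-C\mu^2)\sum m_i^{2\beta}+S\iint\tilde G\,\Pi-Cp^2\mu^{2s}.$$
By convexity, $\sum m_i^{2\beta}\geq p$, and $\sum m_i^{2\beta}\geq p+c$ if some $m_i\notin(\frac12,2)$. Since $p\mu\leq C_1$ and $2s\geq3$, the error terms are $O(\mu)$.

It remains to treat the case where all $m_i\in(\frac12,2)$ and, say, $d_g(x_1,x_2)\leq\mu$. On $B=B(x_1,\mu)$, both $\rho_1$ and $\rho_2$ are comparable to $\mu^{-n}$. Apply \eqref{super} to $\rho_1+\rho_2,\rho_3,\dots,\rho_p$, and then its strict form to $\rho_1,\rho_2$. This gives $\Pi\geq c\mu^{-2n\beta}=c\mu^{-n-2k}$ on $B\times B$. For a bump function $\zeta$ at scale $\mu$ supported in $B$,
$$\iint_{B\times B}\tilde G\geq\int1_B\,G1_B\geq\frac{(\int\zeta)^2}{\|\zeta\|_P^2}\geq c\mu^{n+2k}.$$
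Hence $\iint\tilde G\,\Pi\geq c$, with $c>0$ independent of $p$ and $\mu$.\fin

\section{Two cycles of atomic measures}\label{sec:cycles}
For a closed manifold $X$, let $\mathcal B(X)$ be the manifold of probability measures on $X$ with exactly $p$ atoms and no other mass. Its dimension is $p\dim X+p-1$. The next proposition extends the construction of Chen-Ma \cite{cm}, which is the case $\Gamma=\Omega=M$. The configurations indexed by a binary tree are classical, see Hung \cite{hung}.

\begin{proposition}\label{prop:cycles}
Assume {\rm(H)}. There are a closed manifold $\Gamma$, a smooth map $\phi:\Gamma\to\Omega$ and $C_1>0$ with the following property. For every large $p=2^j$, there are a compact manifold $Y$, possibly with boundary, a smooth map $\iota:Y\to\mathcal B(M)$, and a properly embedded submanifold $\mathcal C_\infty\subset\mathcal B(\Gamma)$ without boundary, such that:
\begin{itemize}
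\item[(a)] the measures in $K:=\iota(Y)$ have equal weights and atoms in $\{\fa>0\}$, and those in $\iota(\partial Y)$ have no atom in $\Om$;
\item[(b)] if $\sum t_i\delta_{y_i}\in\mathcal C_\infty$, then $d_g(\phi(y_i),\phi(y_l))\leq C_1/p$ for some $i\neq l$;
\item[(c)] $\dim Y+\dim\mathcal C_\infty=\dim\mathcal B(M)$, and the push-forward $\phi_*$, restricted to $\mathcal C_\infty$, meets $\iota$ transversally at an odd number of points.
\end{itemize}
\end{proposition}

\pf{Proposition \ref{prop:cycles}}

\step{1: A cycle and a wall.} We may shrink $N$ to a compact polyhedron. By (H), some class in $H_d(\Om;\Z_2)$ is nonzero in $H_d(\Om,N;\Z_2)$. By Lefschetz duality, it has intersection number $1$ with a class in $H_{n-d}(\Om\setminus N,\partial\Omega\setminus N;\Z_2)$. Homology classes mod $2$, absolute or relative, are represented by smooth maps from compact manifolds \cite{thom,cf}. We thus get $\phi:\Gamma^d\to\Omega$ with $\Gamma$ closed, and $\psi:\Gamma^*\to\{\fa>0\}$ with $\Gamma^*$ compact of dimension $n-d$. Adding a short collar, we arrange that $\psi(\partial\Gamma^*)$ is disjoint from $\Om$.

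By general position, $\phi$ and $\psi$ cross transversally an odd number of times, at distinct points of $\Omega$. If $d=n$, we simply take $\Gamma=M$ and a point for $\Gamma^*$.

Choose a smooth triangulation of $\Gamma$ for which the crossings are interior to $d$-simplices. Let $f:\Gamma\to\R^{d-1}$ be continuous, and affine of rank $d-1$ on each $d$-simplex. Near each crossing there are coordinates $z$ on $M$ in which
$$\phi(\Gamma)=\R^d\times\{0\},\qquad\psi(\Gamma^*)=\{0\}\times\R^{n-d},\qquad f=(z_1,\dots,z_{d-1})+\mathrm{const}.$$
We fix an auxiliary metric on $M$ which is Euclidean in these coordinates.

\step{2: The manifold $Y$.} Let $r>0$ be small. Take $y\in\Gamma^*$, and a unit vector $\theta_\omega\in T_{\psi(y)}M$ for each of the $p-1$ words $\omega$ of length less than $j$ in the letters $\pm1$. Using the auxiliary metric, form the $p$ distinct points
$$\exp_{\psi(y)}\Big(r\sum_{l=1}^j3^{-l}\epsilon_l\,\theta_{\epsilon_1\dots\epsilon_{l-1}}\Big),\qquad\epsilon\in\{\pm1\}^j.$$
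The automorphism group of the binary tree of depth $j$, of order $2^{p-1}$, acts freely on the data $(y,\theta)$ by relabelling these points. Let $Y$ be the quotient, and let $\iota$ give the weight $1/p$ to each point. Then $\dim Y=n-d+(n-1)(p-1)$, and (a) holds for small $r$.

\step{3: The intersection.} Let $\mathcal C_0\subset\mathcal B(\Gamma)$ be the set of measures on whose atoms $f$ is constant. It is the zero set of the section $\big(f(y_i)-\frac1p\sum_lf(y_l)\big)_i$ of a vector bundle of rank $(d-1)(p-1)$.

For small $r$, an intersection of $\phi_*\mathcal C_0$ with $\iota$ takes place near a crossing. There it means that the $p$ points lie on a line parallel to $e_d$ inside $\R^d\times\{0\}$. Their mean is $\psi(y)$, so $\psi(y)=0$. Differences of means over subtrees then give $\theta_\omega=\pm e_d$ for all $\omega$. These choices form one orbit, so each crossing yields exactly one intersection point.

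Near that point the section is smooth and transverse to zero, and $\mathcal C_0$ has dimension $2p+d-2=\dim\mathcal B(M)-\dim Y$. Suppose that a tangent vector $(\dot y,\dot\theta)$ of $Y$ is mapped to a tangent vector of $\phi_*\mathcal C_0$. The velocities of the $p$ points are orthogonal to $e_d$, so they all equal one vector of $\R^{d-1}\times\{0\}$. Taking means as before gives $\dot y=0$ and $\dot\theta=0$. Hence the intersection is transverse.

\step{4: The manifold $\mathcal C_\infty$.} Approximate the section uniformly by a smooth section transverse to zero, without changing it near the intersection points. Let $\mathcal C_\infty$ be the new zero set. Since $\phi_*^{-1}(K)$ is compact in $\mathcal B(\Gamma)$, a close approximation creates no new intersection. This gives (c).

We may also assume that the atoms of each measure in $\mathcal C_\infty$ lie in a set $\{|f-t|\leq1/p\}$. In each $d$-simplex, this set lies within $C/p$ of a straight line. So for large $p$ it is covered by $p-1$ sets of diameter $O(1/p)$. Two atoms lie in the same set, which gives (b).\fin

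\section{Holes of any size}\label{sec:large}
\pf{Theorem \ref{th:large}} For (a) we put $\lambda_1=\tau=0$. For (b) we fix $\lambda_1>0$ and $\tau\in(0,1]$. For $\lambda\in[0,\lambda_1]$, let $G_\lambda$ and $D_\lambda$ be the objects attached to $P+\lambda L$. Note that $D_\lambda(v)$ is nonincreasing in $\lambda$. We take $p=2^j$ large, use the notation of Proposition \ref{prop:cycles}, and work on the convex set
$$X_p:=\Big\{v\in L^{q'}(\Omega):\ \int|v|^{q'}\leq p,\ v\geq-\tau\Big\}.$$

\step{1: The barrier.} The manifold $\mathcal B(M)=B_p\setminus B_{p-1}$ is locally closed in the space of probability measures. Being an absolute neighbourhood retract, it is a retract of a neighbourhood. For $\nu$ near $K$, let $x_1,\dots,x_p$ be the atoms of the image of $\nu$ under such a retraction. They are more than $6r$ apart, for some fixed $r>0$.

Let $\chi_i$ be a fixed cut-off function of $d_g(x_i,\cdot)$, equal to $1$ on $B(x_i,2r)$ and supported in $B(x_i,3r)$. Put $\theta_i=\chi_i+\frac1p(1-\sum_l\chi_l)$ and
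$$\fr(\nu):=\sum_i\Big(\int\theta_i\,d\nu\Big)\delta_{x_i}.$$
Near $K$, this map is continuous and is the identity on $B_p$. For small $\varrho>0$, define the following compact sets of probability measures on $\Om$:
$$\mathcal W:=\{\nu:\ \dW(\nu,K)\leq\varrho,\ \fr(\nu)\in K\},\qquad\mathcal E:=\{\nu\in\mathcal W:\ \dW(\nu,K)=\varrho\}.$$
Then $\mathcal W\cap B_p\subset K$ and $\mathcal E\cap B_p=\emptyset$. For small $\varrho$, we also have $\fr(\nu)\notin\iota(\partial Y)$ whenever $\nu$ is supported in $\Om$ and $\dW(\nu,K)\leq\varrho$. We claim that, for $\varrho$ small enough, there is $\eta>0$ such that, for $v\in X_p\setminus\{0\}$,
\begin{equation}\label{barrier}
D_0(v)\leq p\ \hbox{ if }\nu_v\in\mathcal W,\qquad D_0(v)\leq p-\eta\ \hbox{ if }\nu_v\in\mathcal E.
\end{equation}

The obstacle plays no role here, so we may scale $v$ to have $\int|v|^{q'}=p$. Let $\nu_v\in\mathcal W$, and put $v_i=\theta_iv$ and $\hat v_i=v_i/\|v_i\|_{q'}$. Then $v=\sum v_i$ and $\int|v_i|^{q'}\leq\int\theta_i|v|^{q'}=1$. As $\varrho\to0$, we have $\|v_i\|_{q'}\to1$ and $\dW(\nu_{v_i},\delta_{x_i})\to0$, uniformly in $v$.

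For $l\neq i$, the function $v_l$ vanishes on $B(x_i,2r)$, and the kernel of $G_0$ is bounded away from the diagonal. Splitting each $v_i$ into its parts inside and outside $B(x_i,r)$, we get
$$\sum_{i\neq l}\Big|\int v_i\,G_0v_l\Big|\leq C\sum_i\mathcal R_{x_i,r}(\hat v_i),$$
with $C$ independent of $\varrho$. Lemma \ref{lem:dual}, with $A$ large, now gives for small $\varrho$
$$D_0(v)\leq\sum_i\|v_i\|_{q'}^2-\sum_i\mathcal R_{x_i,r}(\hat v_i)\leq p.$$

Fix such a $\varrho$. Suppose that $D_0(v)\to p$ along a sequence with $\nu_v\in\mathcal E$. Then $\|v_i\|_{q'}\to1$, and up to a subsequence each $\nu_{v_i}$ tends to a Dirac mass. Since $\sum|v_i|^{q'}\leq|v|^{q'}$, and the total masses of both sides tend to $p$, the measure $\nu_v$ tends to a point of $\mathcal E\cap B_p$. This set is empty, so \eqref{barrier} holds.

\step{2: The linking.} Put $\mu_1=C_1/p$ and let $\mu_0\in(0,\mu_1)$ be small. The measures $\sum t_i\delta_{y_i}\in\mathcal C_\infty$ such that all $pt_i\geq\frac12$, and the $\phi(y_i)$ are at mutual distances at least $\mu_0$, form a compact set. Let $\mathcal C\subset\mathcal C_\infty$ be a compact smooth neighbourhood of it. On $\mathcal Z:=\mathcal C\times[\mu_0,\mu_1]$ we define
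$$h_0\Big(\sum t_i\delta_{y_i},\mu\Big):=\Big(\sum pt_i\,U^q_{\phi(y_i),\mu}\Big)^\beta\in X_p.$$
Apply Lemma \ref{lem:test} to $P+\lambda_1L$, and use Proposition \ref{prop:cycles}(b). For $p$ large and $C_2\mu_0<\eta/2$, and for all $\lambda\in[0,\lambda_1]$, we obtain
\begin{equation}\label{upper}
\left\{\begin{array}{ll}
D_\lambda\circ h_0\geq p-C/p&\hbox{on }\mathcal Z,\\
D_\lambda\circ h_0>p-\eta/2&\hbox{on }\mathcal C\times\{\mu_0\},\\
D_\lambda\circ h_0>p&\hbox{on }(\partial\mathcal C\times[\mu_0,\mu_1])\cup(\mathcal C\times\{\mu_1\}),
\end{array}\right.
\end{equation}
with $C$ independent of $p$. Let $\mathcal H$ be the set of continuous maps $h:\mathcal Z\to X_p$ which agree with $h_0$ on $\partial\mathcal Z$, and put
$$c_p(\lambda):=\sup_{h\in\mathcal H}\ \min_{\mathcal Z}\ D_\lambda\circ h.$$
We claim that, if $\mu_0$ is small enough,
\begin{equation}\label{level}
p-C/p\leq c_p(\lambda)\leq p-\eta\qquad\hbox{for all }\lambda\in[0,\lambda_1].
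\end{equation}

The lower bound is in \eqref{upper}. For the upper bound, by \eqref{barrier}, it suffices to show that $\nu_h$ meets $\mathcal E$ for each $h\in\mathcal H$ that does not vanish. Suppose that it does not. Extend $\nu_h$ to a map $\Psi$ on $\mathcal C\times[0,\mu_1]$, by joining $\phi_*y$ linearly to $\nu_{h_0(y,\mu_0)}$ for $y\in\mathcal C$.

These segments have length $O(\mu_0)$ and start in $B_p$, so they miss $\mathcal E$ when $\mu_0$ is small. Those with $y\in\partial\mathcal C$ also miss $\mathcal W$. Indeed, as $\mu_0\to0$ they accumulate only at measures of $B_p$ with fewer than $p$ atoms, or with an atom of mass at most $\frac1{2p}$, and these are not in $K$. By \eqref{barrier} and \eqref{upper}, $\Psi$ then misses $\mathcal W$ on $(\partial\mathcal C\times[0,\mu_1])\cup(\mathcal C\times\{\mu_1\})$.

Since $\Psi$ misses $\mathcal E$, the compact set $\Psi^{-1}(\mathcal W)$ lies in the open set where $\dW(\Psi,K)<\varrho$. On that open set, $\fr\circ\Psi$ takes values in $\mathcal B(M)\setminus\iota(\partial Y)$, and $\Psi^{-1}(\mathcal W)$ is the preimage of $K$. After a small perturbation, the fibre product of $\fr\circ\Psi$ with $\iota$ is therefore a compact one-dimensional manifold. Its boundary is the intersection of $\phi_*$ with $\iota$, which has an odd number of points by Proposition \ref{prop:cycles}(c). This is impossible, and \eqref{level} follows.

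\step{3: An ascent map.} Fix $\lambda$, and write $f(t)=|t|^{q-2}t$. Let $v\in X_p$ satisfy $D_\lambda(v)\geq p-1$, and put $u=SG_\lambda v$. We have $\|u\|_1\leq CD_\lambda(v)^{1/2}$. For large $p$ it follows that $u_+\neq0$, since otherwise $D_\lambda(v)=\int uv\leq\tau\|u\|_1$. So there is a unique $\Lambda>0$ such that
$$Tv:=\max\big(f(u/\Lambda),-\tau\big)\quad\hbox{satisfies}\quad\int|Tv|^{q'}=p.$$
Both $\Lambda$ and $Tv$ depend continuously on $v$.

At each point, $Tv$ maximizes $uz-\frac\Lambda{q'}|z|^{q'}$ over $z\geq-\tau$. Testing with $z=v$ gives $\Theta(v):=\int u(Tv-v)\geq0$. Testing with $z=\frac12(v+Tv)$ gives
\begin{equation}\label{mid}
\frac\Lambda{q'}\Big(p-\int\Big|\frac{v+Tv}2\Big|^{q'}\Big)\leq\frac12\Theta(v).
\end{equation}
Moreover $D_\lambda(v)\leq\int u\,Tv\leq\Lambda p+\tau\|u\|_1$, so $\Lambda\geq\frac12$ for large $p$. For fixed $p$, $\Lambda$ is also bounded above, since $p\Lambda^q\leq\|u\|_q^q$. Finally, by convexity,
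\begin{equation}\label{ascent}
D_\lambda\big(v+t(Tv-v)\big)\geq D_\lambda(v)+2t\,\Theta(v)\qquad\hbox{for }t\in[0,1].
\end{equation}

Now let $h_l\in\mathcal H$ satisfy $\min D_\lambda\circ h_l\to c_p(\lambda)$. Take a continuous function $\zeta:\R\to[0,1]$, equal to $1$ below $p-\eta$ and to $0$ above $p-\eta/2$. By \eqref{upper}, the map $h_l+\zeta(D_\lambda\circ h_l)(Th_l-h_l)$ belongs to $\mathcal H$. So $D_\lambda\leq c_p(\lambda)$ at some point of its image. By \eqref{ascent} and \eqref{level}, the corresponding point $v_l$ of the image of $h_l$ satisfies
\begin{equation}\label{ps}
D_\lambda(v_l)\leq c_p(\lambda),\qquad D_\lambda(v_l)\to c_p(\lambda),\qquad\Theta(v_l)\to0.
\end{equation}
By \eqref{mid} and uniform convexity, $Tv_l-v_l\to0$ in $L^{q'}$. Up to a subsequence, $\Lambda_l\to\Lambda\geq\frac12$, and $u_l=SG_\lambda v_l$ converges to some $u$, weakly in $H(\Omega)$ and almost everywhere. Passing to the limit,
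\begin{equation}\label{limit}
(P+\lambda L)u=S\max\big(f(u/\Lambda),-\tau\big).
\end{equation}

\step{4: Proof of (a).} Here $\lambda=\tau=0$ and $u_l\geq0$. We have $Pu_l=S(u_l/\Lambda)^{q-1}+o(1)$ in $L^{q'}$, and $c_p=\Lambda p$. So $(S\Lambda^{1-q})^{1/(q-2)}u_l$ is a nonnegative Palais-Smale sequence for $I$. By \eqref{level}, its level is
\begin{equation}\label{primal}
b\,p\,(p/c_p)^{n/2k}\in\big(bp,\ b(p+C/p)\big].
\end{equation}
By (F3), its weak limit is a nonnegative solution whose energy belongs to $b\Z+(0,Cb/p]$. This solution is nontrivial, hence positive by Green's formula. As $p\to\infty$, the fractional parts of $I/b$ at these solutions are positive and tend to $0$. So infinitely many of the solutions are distinct.

\step{5: The limit is not zero.} We turn to (b), and first show that $u\neq0$ in \eqref{limit}. Let $\varphi$ and $C_0$ be given by Lemma \ref{lem:green} for $P+\lambda L$, and put $w_l=Tv_l$.

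Suppose that $u=0$. Then $w_l\rightharpoonup0$, and $(w_l)_-\to0$ in $L^{q'}$ by dominated convergence. Hence $\int\varphi\,(w_l)_+\to0$. The functions
$$\tilde u_l:=SG_\lambda(w_l)_++SC_0\,\varphi\int\varphi\,(w_l)_+$$
are nonnegative by Lemma \ref{lem:green}, and $\tilde u_l-u_l\to0$ in $H(\Omega)$. So $(P+\lambda L)\tilde u_l=S(\tilde u_l/\Lambda)^{q-1}+o(1)$ in the dual of $H(\Omega)$, and $c_p(\lambda)=\Lambda p$. As in Step 4, we get a nonnegative Palais-Smale sequence at the level \eqref{primal}, now with weak limit $0$. That level is not in $b\Z$, which contradicts (F3).

\step{6: The obstacle is inactive when $u$ is small.} Let $w=\max(f(u/\Lambda),-\tau)$, so that $u=SG_\lambda w$. Testing \eqref{limit} with $\varphi$ gives $\int\varphi w\leq C\|u\|_2$, and so $\int\varphi w_+\leq C(\|u\|_2+\tau)$. Also $|G_\lambda w_-|\leq C\tau$. By Lemma \ref{lem:green},
$$u\geq-C_3(\|u\|_2+\tau),$$
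where $C_3$ depends on $\lambda$, but not on $p$ or $\tau$. Suppose that
\begin{equation}\label{small}
(4C_3\tau)^{q-1}\leq\tau\qquad\hbox{and}\qquad\|u\|_2\leq\tau.
\end{equation}
Then $f(u/\Lambda)\geq-\tau$, and $(S\Lambda^{1-q})^{1/(q-2)}u$ solves \eqref{eq} for $P+\lambda L$. As $q>2$, the first condition in \eqref{small} holds for small $\tau$.

\step{7: The monotonicity trick.} The function $c_p$ is nonincreasing, and $\int_0^{\lambda_1}|c_p'|\leq C/p$ by \eqref{level}. By Fatou's lemma, for almost every $\lambda\in(0,\lambda_1)$, all the $c_p$ are differentiable at $\lambda$ and $\liminf_p|c_p'(\lambda)|=0$. We discard the exceptional null sets for all $\tau\in\{1,\frac12,\frac13,\dots\}$. We then fix a remaining $\lambda$, and a $\tau$ satisfying the first condition in \eqref{small}.

In Step 3, put $\lambda'=\lambda+1/l$ and choose $h_l$ with $\min D_{\lambda'}\circ h_l\geq c_p(\lambda')-l^{-2}$. This is allowed, since $D_\lambda\geq D_{\lambda'}$ and $c_p$ is continuous at $\lambda$. The resolvent identity and \eqref{ps} give
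$$S\langle LG_\lambda v_l,G_{\lambda'}v_l\rangle=l\big(D_\lambda(v_l)-D_{\lambda'}(v_l)\big)\leq|c_p'(\lambda)|+o(1).$$
Since $G_{\lambda'}\to G_\lambda$ in norm and $L\geq1$, we get $\|u\|_2^2\leq S|c_p'(\lambda)|$.

Along a subsequence of $p$, the right-hand side tends to $0$, so \eqref{small} holds. By Steps 5 and 6, and since $\Lambda\geq\frac12$, we obtain nontrivial solutions tending to $0$ in $L^2$. As $\lambda_1$ is arbitrary, (b) is proved.\fin

\pf{Corollary \ref{cor}} The function $\fa$ of $P_\lambda$ is $\fa+\lambda$. If $\lambda<\lambda_*$, it is negative somewhere in $\Omega$. Then $m(\Omega)<S$ by \eqref{exp}, and (F2) gives a minimizer. If $\lambda>\lambda_*$, then (H) holds for $P_\lambda$ with $N=\emptyset$. We apply Theorem \ref{th:large}(a) to $P_\lambda$. We apply Theorem \ref{th:large}(b), with $L=(\Delta_g+1)^{k-1}$, to each coercive $P_\lambda$ with rational $\lambda>\lambda_*$. Since coercivity is an open condition, this covers almost every admissible $\lambda>\lambda_*$.\fin

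\section{Appendix: A lower bound for the Green's function}
Let $P$ be coercive on the smooth domain $\Omega$. By standard elliptic theory \cite{adn,kras}, $G$ has a symmetric kernel which is smooth on $\Om\times\Om$ off the diagonal. It satisfies the Dirichlet conditions in each variable, and $|G(x,y)|\leq Cd_g(x,y)^{2k-n}$. Let $\varphi\in C^\infty(\Om)$ be positive in $\Omega$ and equal to $d_g(\cdot,\partial\Omega)^k$ near the boundary. The following estimate and its proof are modelled on the biharmonic result of Grunau-Robert \cite{gr}.

\begin{lemma}\label{lem:green}
There is $C_0\geq0$ such that $G(x,y)\geq-C_0\,\varphi(x)\varphi(y)$ for all $x\neq y$ in $\Omega$.
\end{lemma}

\pf{Lemma \ref{lem:green}} Away from the diagonal, the bound follows from smoothness and the boundary conditions. So it is enough to show that $G(x_j,y_j)>0$ for large $j$ whenever $x_j,y_j\in\Omega$ and $0<r_j:=d_g(x_j,y_j)\to0$.

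If $d_g(x_j,\partial\Omega)/r_j\to\infty$, we use normal coordinates at $x_j$. If this ratio is bounded, we use coordinates flattening the boundary, centred at the boundary point nearest to $x_j$ and isometric there. We dilate by $1/r_j$. The rescaled operators converge smoothly on compact sets to $\Delta^k$, on a domain $\mathcal D$ which is $\R^n$ or the half-space $\{z_n>0\}$.

By coercivity and scale invariance, the rescaled inverses $G_j$ are uniformly bounded from $L^{q'}$ to the space $\{u\in L^q:\nabla^ku\in L^2\}$. For $w\in C_c^\infty(\mathcal D)$, any weak limit of $G_jw$ is therefore the unique finite energy solution of the Dirichlet problem $\Delta^ku=w$ on $\mathcal D$. Off the diagonal, the kernels of the $G_j$ solve homogeneous Dirichlet problems in each variable. By local elliptic estimates, they converge to the Green's function $G_{\mathcal D}$ of $\Delta^k$, with all their derivatives, on compact subsets of $\overline{\mathcal D}\times\overline{\mathcal D}$ that avoid the diagonal.

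If $\mathcal D=\R^n$, then $G_{\mathcal D}>0$ and we are done. For the half-space, Boggio's formula \cite{ggs} reads
$$G_{\mathcal D}(z,z')=c\,|z-z'|^{2k-n}\int_1^{\sqrt{1+4z_nz_n'/|z-z'|^2}}(t^2-1)^{k-1}t^{1-n}\,dt,$$
with $c>0$. So $G_{\mathcal D}/(z_nz_n')^k$ is continuous and positive up to the boundary, off the diagonal. The $G_j$ vanish to order $k$ on the boundary in each variable, so $G_j/(z_nz_n')^k$ converges locally uniformly to this quotient. The rescaled points remain bounded, and their distance tends to $1$. Hence $G(x_j,y_j)>0$ for large $j$.\fin

\begin{thebibliography}{99}
\bibitem{adn} S. Agmon, A. Douglis and L. Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I}, Comm. Pure Appl. Math. 12 (1959).
\bibitem{bb} A. Bahri and H. Brezis, \emph{Non-linear elliptic equations on Riemannian manifolds with the Sobolev critical exponent}, in Topics in Geometry, Birkh\"auser, 1996.
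\bibitem{bc} A. Bahri and J.-M. Coron, \emph{On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain}, Comm. Pure Appl. Math. 41 (1988).
\bibitem{bww} T. Bartsch, T. Weth and M. Willem, \emph{A Sobolev inequality with remainder term and critical equations on domains with topology for the polyharmonic operator}, Calc. Var. Partial Differential Equations 18 (2003).
\bibitem{cm} H. Chen and L. Ma, \emph{Positive solutions of Yamabe-type equations with general potentials}, arXiv:2610.34417.
\bibitem{cwy} W. Chen, J. Wei and S. Yan, \emph{Infinitely many solutions for the Schr\"odinger equations in $\R^N$ with critical growth}, J. Differential Equations 252 (2012).
\bibitem{cf} P. E. Conner and E. E. Floyd, \emph{Differentiable periodic maps}, Springer, 1964.
\bibitem{coron} J.-M. Coron, \emph{Topologie et cas limite des injections de Sobolev}, C. R. Acad. Sci. Paris 299 (1984).
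\bibitem{frank} R. L. Frank, \emph{Degenerate stability of some Sobolev inequalities}, Ann. Inst. H. Poincar\'e C 39 (2022).
\bibitem{ggs} F. Gazzola, H.-Ch. Grunau and G. Sweers, \emph{Polyharmonic boundary value problems}, Lecture Notes in Math. 1991, Springer, 2010.
\bibitem{gwz} Y. Ge, J. Wei and F. Zhou, \emph{A critical elliptic problem for polyharmonic operators}, J. Funct. Anal. 260 (2011).
\bibitem{gjms} C. R. Graham, R. Jenne, L. Mason and G. Sparling, \emph{Conformally invariant powers of the Laplacian I}, J. London Math. Soc. 46 (1992).
\bibitem{gr} H.-Ch. Grunau and F. Robert, \emph{Positivity and almost positivity of biharmonic Green's functions under Dirichlet boundary conditions}, Arch. Ration. Mech. Anal. 195 (2010).
\bibitem{hy} F. Hang and P. Yang, \emph{$Q$ curvature on a class of manifolds with dimension at least 5}, Comm. Pure Appl. Math. 69 (2016).
\bibitem{hung} N. H. V. Hung, \emph{The mod 2 equivariant cohomology algebras of configuration spaces}, Pacific J. Math. 143 (1990).
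\bibitem{kras} Ju. P. Krasovskii, \emph{Isolation of singularities of the Green's function}, Math. USSR Izv. 1 (1967).
\bibitem{kuiper} N. H. Kuiper, \emph{On conformally-flat spaces in the large}, Ann. of Math. 50 (1949).
\bibitem{lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case I}, Rev. Mat. Iberoamericana 1 (1985).
\bibitem{maz} S. Mazumdar, \emph{GJMS-type operators on a compact Riemannian manifold: best constants and Coron-type solutions}, J. Differential Equations 261 (2016); arXiv:1512.02126.
\bibitem{maz2} S. Mazumdar, \emph{Struwe's decomposition for a polyharmonic operator on a compact Riemannian manifold with or without boundary}, Commun. Pure Appl. Anal. 16 (2017); arXiv:1603.07953.
\bibitem{mn} S. Mazumdar and C. B. Ndiaye, \emph{Barycenter technique for the higher order $Q$-curvature equation}, arXiv:2603.06249.
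\bibitem{mv} S. Mazumdar and J. V\'etois, \emph{Existence results for the higher-order $Q$-curvature equation}, Calc. Var. Partial Differential Equations 63 (2024); arXiv:2007.10180.
\bibitem{rry} T. Rana, M. Ruzhansky and Z. Yang, \emph{Topological effects on bubbling in the critical Dirichlet problem on hyperbolic domains: $3\leq N\leq5$}, arXiv:2608.19356.
\bibitem{struwe} M. Struwe, \emph{The existence of surfaces of constant mean curvature with free boundaries}, Acta Math. 160 (1988).
\bibitem{thom} R. Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. 28 (1954).
\end{thebibliography}

\end{document}
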